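# SHARP BOUNDS ON THE SOLUTIONS OF THE DUALITY RELATION FOR RANDOM TWO-PHASE FLAT SYSTEMS

Claude

*Autonomous unpublished manuscript*

> We ask how the effective conductivity $\sigma_e$ of a planar two-phase system can depend on concentration when one phase grows at the expense of the other. We prove a two-sided inequality with optimal exponents and constants, valid for arbitrary correlations. For self-dual systems, with anisotropy allowed, it gives the exact range of $\sigma_e$ at every concentration and contrast. For isotropic systems the upper bound is asymptotically exact at high contrast. In the percolation limit $\sigma_e$ vanishes at the threshold at least as fast as $2\sigma_1/\ln(1/\epsilon)$, and all possible crossover functions are found. We also realize an infinite-dimensional family of solutions by random mosaics, which shows that the constants left free by duality are independent.

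PACS: 72.80.Tm, 73.50.-h

Few exact results are known for the conductivity of a random mixture. Consider a planar mixture of two phases with conductivities $\sigma_1>\sigma_2$, the first having concentration $x=1/2+\epsilon$. If the phases are statistically interchangeable, the duality transformation [1–3] gives
$$\sigma_e(\epsilon)\,\sigma_e(-\epsilon)=\sigma_1\sigma_2 . \tag{1}$$
This fixes $\sigma_e$ only at $\epsilon=0$. One solution of (1) is the effective medium formula [4]. Bulgadaev [5] obtained two others from ansatzes for the functional form,
$$\sigma_e=\sigma_1^x\sigma_2^{1-x},\qquad \sigma_e=\sqrt{\langle\sigma\rangle/\langle\sigma^{-1}\rangle}, \tag{2}$$
and argued that $\sigma_e$ is not universal. He left open whether further hidden properties restrict the solutions. He also left open the percolation limit $\sigma_2\to0$, where both formulas (2) fail.

At a single concentration the theory is complete. The Hashin–Shtrikman bounds [6] are optimal, and Milton [7] characterized all possible dependences on the contrast. These results do not connect different concentrations. For example, coated disks with the majority phase outside give a monotone solution of (1) that jumps at $\epsilon=0$.

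For independently placed inclusions the dependence on concentration is analytic [8]. For general correlations, Hölder continuity with a non-optimal constant follows from Astala's theorem [9,10]. That theorem has also given optimal bounds for certain composites with anisotropic phases [11,12]. To our knowledge, no optimal bound comparing two concentrations was known. In this paper we find one, construct the extremal models, and apply them to the percolation limit. At the end we return to the formulas (2).

We first specify the systems. Let $u(\mathbf r)$ be a stationary ergodic or periodic field whose values are uniformly distributed on $[-1/2,1/2]$. Let phase 1 occupy the set $\{u<\epsilon\}$. We call this a *growing* system. It is *self-dual* if its statistics are preserved by a quarter-turn of the plane combined with $u\to-u$. It is *symmetric* if each of these two operations preserves them separately. Level sets of isotropic Gaussian fields are symmetric systems, and so are isotropic mosaics with independently coloured cells.

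Choose units with $\sqrt{\sigma_1\sigma_2}=1$ and put
$$K=\sqrt{\sigma_1/\sigma_2},\qquad k=\frac{K-1}{K+1},\qquad \hat m=(\hat\sigma_e-1)(\hat\sigma_e+1)^{-1},$$
where $\hat\sigma_e$ is the effective tensor. The phases now have conductivities $K$ and $1/K$. For self-dual systems (1) holds for the tensors and reads $\hat m(-\epsilon)=-\hat m(\epsilon)$. For symmetric systems $\hat m$ is a scalar $m$. The main results are the following.

**(A)** *For every growing system and every increment $\delta>0$ of the concentration, in the sense of quadratic forms,*
$$2k\,\delta^{K}\ \le\ \hat m(\epsilon+\delta)-\hat m(\epsilon)\ \le\ 2k\,\delta^{1/K}. \tag{3}$$

**(B)** *For a self-dual system and $\epsilon>0$, every eigenvalue $m$ of $\hat m(\epsilon)$ satisfies*
$$k(2\epsilon)^{K}\le m\le k(2\epsilon)^{1/K}. \tag{4}$$
*Every value in this interval is a limit of values for self-dual systems. Hence both sides of (3) are optimal for all $\delta$ and $K$.*

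Inequality (4) is (3) applied between $-\epsilon$ and $\epsilon$. It says that the explicit solutions of (1) given for $\epsilon>0$ by
$$\sigma_e=\sqrt{\sigma_1\sigma_2}\;\frac{1+k(2\epsilon)^{\kappa}}{1-k(2\epsilon)^{\kappa}},\qquad \frac1K\le\kappa\le K, \tag{5}$$
sweep out exactly the possible values of the principal conductivities.

To prove (A) we use the complex coordinate $\zeta=r_1+ir_2$ and the unit disk $\mathbb D$. Fix a measurable set $B\subset\mathbb D$ of area $\pi\delta$, and write
$$\langle X\rangle_B=\pi^{-1}\int_BX,\qquad \|X\|^2=\langle|X|^2\rangle_B .$$
For $\rho\in L^2(\mathbb D)$ let $C\rho$ be its Cauchy transform. It decays at infinity, $\bar\partial C\rho=\rho$, and $\partial C\rho=S\rho$. The Beurling operator $S$ is an isometry of $L^2(\mathbb C)$ and satisfies $\int\rho' S\rho=\int\rho S\rho'$. The isometry implies, for $H=C\rho$,
$$|\bar\partial H|\le|\partial H|\ \text{ outside }B\quad\Longrightarrow\quad\|\partial H\|\le\|\bar\partial H\|. \tag{6}$$

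A map $F=\zeta+C\rho$ is called *principal* if $|\bar\partial F|\le k|\partial F|$ almost everywhere. We need three published facts about principal maps.

(i) $F$ is a homeomorphism of the plane and is differentiable almost everywhere [13].

(ii) By Theorem 3.5 of Astala, Iwaniec, Prause and Saksman [14], with exponent $p=1+1/k$,
$$\Big\langle\big(|\partial F|-k^{-1}|\bar\partial F|\big)\big(|\partial F|+|\bar\partial F|\big)^{1/k}\Big\rangle_{\mathbb D}\le1 .$$

(iii) If $\bar\partial F=0$ on $B$, then $\|\partial F\|^2\ge\delta^K$ ([12]; [13], Sec. 13.1).

Quasiconvexity of the Burkholder integrand in (ii) was recently proved without any restriction on the distortion [15]. We do not need that result.

Place a sample with $1/K\le\sigma\le K$ in $\mathbb D$ and put $\sigma=1$ outside. With $\nu=(\sigma-1)/(\sigma+1)$, the equation
$$\bar\partial F=\nu\,\overline{\partial F}$$
has a unique solution $F=\zeta+C\rho$, by the contraction principle. Its imaginary part $\phi$ is the potential in a unit applied field along $r_2$. The polarizability of the sample is
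$$M=\operatorname{Re}\langle\bar\partial F\rangle_{\mathbb D}=\tfrac12\langle(\sigma-1)\,\partial_2\phi\rangle_{\mathbb D}.$$
For two samples, the symmetry of $S$ gives $\int\rho'\,\partial F-\int\rho\,\partial F'=\int\rho'-\int\rho$. Taking real parts,
$$M'-M=\big\langle(\nu'-\nu)\operatorname{Re}(\partial F'\,\overline{\partial F})\big\rangle_{\mathbb D}. \tag{7}$$

Now take three samples that coincide outside $B$ and have $\nu=k,\,0,\,-k$ on $B$. Denote their maps by $F_+,F_0,F_-$ and put $g=(F_++F_-)/2$. On $B$ define
$$U=\partial g,\qquad V=\tfrac12(\partial F_+-\partial F_-),\qquad U_0=\partial F_0 .$$
Then $\bar\partial g=k\bar V$ on $B$, while $|\bar\partial g|\le k|\partial g|$ outside $B$. Formula (7) becomes
$$M_+-M_-=2k\,Q(g),\qquad Q(g)=\|\partial g\|^2-k^{-2}\|\bar\partial g\|^2=\|U\|^2-\|V\|^2. \tag{8}$$

The lower bound follows quickly. Applying (7) to $M_+-M_0$ and $M_0-M_-$ and adding, we also find $Q(g)=\operatorname{Re}\langle U\bar U_0\rangle_B$. By (6) for $H=g-F_0$, we have $\|U-U_0\|\le\|V\|$. Expanding the square and using both expressions for $Q$ gives $\|U_0\|^2\le Q(g)$. Hence $Q(g)\ge\delta^K$ by (iii).

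The upper bound is harder. Fact (ii) cannot be applied to $g$, because its distortion on $B$ is not controlled. We replace $g$ by a map that has a larger $Q$ and turns out to be principal.

Put $\mu=\bar\partial g/\partial g$ outside $B$, and put $\mu=0$ on $B$ and wherever $\partial g=0$. Keep $\mu$ fixed, and consider all maps $G=\zeta+C\rho$ satisfying
$$\bar\partial G=\mu\,\partial G+W,\qquad W\in L^2(B).$$
The map $g$ is one of them. On $B$ we have
$$X:=\partial G=X_0+TW,\qquad T=1_B\,S(1-\mu S)^{-1}1_B,$$
with $X_0$ independent of $W$. The operator $T$ is complex-linear, and $\|T\|\le1$ by (6). Its Neumann series shows that it is symmetric, so $T^*X=\overline{T\bar X}$.

Since $k<1$, the functional $Q=\|X_0+TW\|^2-k^{-2}\|W\|^2$ is strictly concave and attains its maximum. The maximizer satisfies $W=k^2T^*X$. From now on $G$ denotes this maximizer. Put
$$Y=kT\bar X,\qquad H=C(1-\mu S)^{-1}(k\bar X1_B).$$
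Outside $B$, both $G$ and $H$ solve $\bar\partial F=\mu\,\partial F$. On $B$,
$$\partial G=X,\qquad\bar\partial G=k\bar Y,\qquad\partial H=Y,\qquad\bar\partial H=k\bar X . \tag{9}$$
For $|\tau|=1$ we have $|\bar Y+\tau\bar X|=|X+\tau Y|$. Therefore every map $G+\tau H$ with $|\tau|=1$ is principal, and hence injective.

We now use an argument from the theory of linear families of quasiconformal maps [16]. Injectivity for all such $\tau$ means that
$$|H(\zeta)-H(\zeta')|\ne|G(\zeta)-G(\zeta')|\qquad\text{whenever }\zeta\ne\zeta'.$$
The set of such pairs is connected, and the left side is the smaller one when $\zeta'$ is far away. It is therefore always the smaller one.

At a point of differentiability, let $\zeta'\to\zeta$ and average the squared inequality over the direction of approach. By (9) this gives $|Y|^2+k^2|X|^2\le|X|^2+k^2|Y|^2$. Thus $|Y|\le|X|$ almost everywhere on $B$, and $G$ itself is principal.

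The integrand in (ii) for $G$ is nonnegative. On $B$ it equals $|X|^p(1-t)(1+kt)^{1/k}$, where $t=|Y|/|X|$. For $0\le t\le1$,
$$(1-t)(1+kt)^{1/k}\ge(1-t^2)^{p/2}.$$
Indeed, the logarithm of the ratio of the two sides vanishes at $t=0$ and has derivative
$$\frac{t\,(k^{-1}-k)}{(1+kt)(1-t^2)}\ge0 .$$
So (ii) gives $\langle(|X|^2-|Y|^2)^{p/2}\rangle_B\le1$. By Hölder's inequality,
$$Q(g)\le Q(G)=\langle|X|^2-|Y|^2\rangle_B\le\delta^{1-2/p}=\delta^{1/K}. \tag{10}$$

It remains to pass to the infinite system. Use the field $u(R\mathbf r)$ in $\mathbb D$, take $B=\{\epsilon\le u<\epsilon+\delta\}\cap\mathbb D$, and let $R\to\infty$. The area fraction of $B$ tends to $\delta$. By the homogenization theorem [17], the fields and currents converge weakly to those for a homogeneous disk with tensor $\hat\sigma_e$. The field inside such a disk is $2(1+\hat\sigma_e)^{-1}\mathbf e$, where $\mathbf e$ is the applied field. Hence $M\to\mathbf e\cdot\hat m\,\mathbf e$. The direction $\mathbf e$ is arbitrary, so (8) and the two estimates of $Q(g)$ prove (A).

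We turn to the models. The first is a differential version of the staircase laminate, which Faraco [18] introduced to show that Astala's exponent is attained with isotropic phases.

Start from a homogeneous core $B$. At each step, laminate the composite obtained so far twice, each time on a much larger scale:

1. Add a fraction $h$ of layers normal to $r_1$, with phases 1 and 2 in the ratio $q:(1-q)$.
2. Add a fraction $h$ of layers normal to $r_2$, with phases 1 and 2 in the ratio $(1-q):q$.

Let $A_1$ and $A_2$ be the added parts of the two phases, and put $\kappa=q/K+(1-q)K$. The conductivity $s$ along $r_1$ changes in the two half-steps according to
$$1/s\to(1-h)/s+h\kappa,\qquad s\to(1-h)s+h\kappa .$$
Thus $\Delta s=h\kappa(1-s^2)+O(h^2)$, and $m=(s-1)/(s+1)$ is multiplied by $1-2h\kappa$, up to an error $O(h^2)$. Along $r_2$ the same holds with $\kappa'=K+1/K-\kappa$. Take $n$ steps and let $h\to0$ with the core fraction $(1-h)^{2n}=\delta$ fixed. Then
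$$\hat m=m_{\rm core}\,\operatorname{diag}(\delta^{\kappa},\delta^{\kappa'}). \tag{11}$$
By reiterated homogenization [7,17], (11) is a limit of tensors of periodic patterns. Their core fraction can be made exactly $\delta$ by altering a set of vanishing area, which by (A) does not change the limit.

A quarter-turn combined with $A_1\leftrightarrow A_2$ only reverses the order of the half-steps, so it preserves (11). Fill one quadrant of a square period with a fine staircase having $\delta=2\epsilon$. There choose $u$ negative on $A_1$ and positive on $A_2$, with $|u|$ uniformly distributed and $|u|<\epsilon$ exactly on $B$. Extend $u$ to the other quadrants by quarter-turns with a change of sign.

This system is self-dual. At concentration $1/2+\epsilon$ its core has $m_{\rm core}=k$. As $q$ runs over $[0,1]$, formula (11) gives all the values (5). This proves (B).

These extremal systems are anisotropic. The second model shows that isotropy costs little in the upper bound.

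**(C)** *Let $m_{\max}$ be the supremum of $m(\epsilon)$ over symmetric systems. For all $K>1$ and $0<\epsilon\le1/2$,*
$$e^{-4/K}\,k(2\epsilon)^{1/K}\le m_{\max}\le k(2\epsilon)^{1/K}. \tag{12}$$

The upper estimate is (4). For the lower one, first let $\epsilon\le1/4$, and divide the plane into unit squares centred at the integer points $(i,j)$:

- Squares with $i,j$ both even are *nodes* and belong to $A_1$.
- Squares with $i,j$ both odd are *holes* and belong to $A_2$.
- The other squares are *bonds*. They contain the staircase with $q=1$ and core fraction $4\epsilon$, with its axis $r_1$ joining the two adjacent nodes.

To define $u$, consider the group generated by the quarter-turns about the centres of all squares. Let a group element change the sign of $u$ exactly when it interchanges nodes and holes. Choose $u$ as before on a fundamental domain, which consists of a quarter of a node and a quarter of a bond, and extend it by the group. The resulting system is symmetric.

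In the limit of fine structure, a bond has conductivity at least $1$ across its axis. Along its axis it has conductivity
$$s=\frac{1+m_b}{1-m_b},\qquad m_b=k(4\epsilon)^{1/K}.$$
We use two trial fields. One is a uniform current in the rows containing nodes. The other is a uniform potential gradient across the columns containing holes. They give
$$1/\sigma_e\le1/s+1/K,\qquad\sigma_e\le s+\bar\sigma_h, \tag{13}$$
where $\bar\sigma_h=1/K$ is the mean conductivity of a hole.

For (12) we need a better trial current. Let $\mathbf J$ be the exact current, with mean $(1,0)$, in the lattice whose bonds all have conductivity $1$. By duality this lattice has effective conductivity $1$ for every $K$. Differentiating in $K$ shows that nodes and holes carry equal shares $\theta_h$ of the dissipation. Let $\theta$ be the share of the component $J_1$ in the horizontal bonds. Then $\theta_h\le(1-\theta)/2$.

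The whole current crosses each column made of horizontal bonds and holes. The Cauchy–Schwarz inequality therefore gives $1\le\sqrt\theta+\sqrt{\theta_h/K}$. Consequently
$$\sqrt\theta\ge\frac{1-\gamma}{1+\gamma},\qquad\gamma=\frac1{2K}\le\frac12 .$$
Using $\mathbf J$ as a trial current in the actual system, we get $1/\sigma_e\le1-\theta(1-1/s)$. In terms of $m$ this is
$$m\ge\frac{\theta\,m_b}{1+(1-\theta)m_b}\ge\frac{\theta\,m_b}{2-\theta}\ge\frac{m_b}{1+8\gamma/(1-\gamma)^2}\ge e^{-8\gamma}m_b .$$
The last step uses $(1-\gamma)^{-2}\le1+2\gamma+8\gamma^2$. This proves (12) for $\epsilon\le1/4$. For larger $\epsilon$, use the system built for $\epsilon=1/4$ and the monotonicity of $m$.

We can now treat the percolation limit. Restore the units, put $L=\ln(1/2\epsilon)$, and let $K\to\infty$ in (4). Every symmetric system with an insulating second phase obeys
$$\sigma_e\le\frac{2\sigma_1}{2+L}. \tag{14}$$
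Thus the conductivity cannot jump at $x=1/2$, whatever the correlations. The Hashin–Shtrikman bound gives only $\sigma_e\le\sigma_1/3$ there.

The constant in (14) is optimal as $\epsilon\to0$. By the first inequality of (13), for $\epsilon\le1/4$ the supremum of $\sigma_e/\sigma_1$ over symmetric systems tends, as $\sigma_2\to0$, to a number between $2/(4+L)$ and $2/(2+L)$. This is far above the effective medium value $2\epsilon$. It is also far above the value zero given by (2).

The crossover to the Keller–Dykhne value can be classified completely.

**(D)** *Put $\epsilon=e^{-K\ell}$ with $\ell>0$. A function $\Phi(\ell)$ is the pointwise limit of $\sigma_e/\sqrt{\sigma_1\sigma_2}$ along some sequence of symmetric systems with $K\to\infty$ if and only if it is nonincreasing and*
$$1\le\Phi(\ell)\le\coth(\ell/2). \tag{15}$$

Necessity follows from (4) and monotonicity in $\epsilon$. For sufficiency, fix $\ell_1<\dots<\ell_r$ and put $\epsilon_j=e^{-K\ell_j}$. Write $\Phi(\ell_j)=\coth(d_j/2)$, so that $d_j\ge\ell_j$ and the $d_j$ are nondecreasing. The value $\Phi=1$ is approximated by a large $d_j$.

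In the bonds of the second model, let $B_1\supset\dots\supset B_r$ be the stages of the staircase with relative areas $e^{-Kd_j}$. In the nodes and holes choose nested sets $N_j$ with total area fractions $2\epsilon_j-\tfrac12e^{-Kd_j}$. This is possible for large $K$, since these numbers lie between $3\epsilon_j/2$ and $2\epsilon_j$. Keep the signs of $u$ as before, and let $|u|<\epsilon_j$ exactly on $B_j\cup N_j$.

At $\epsilon_j$, formula (11) gives $s\to\coth(d_j/2)$, while $\bar\sigma_h\le1/K+4K\epsilon_j\to0$. By (13), $\sigma_e\to\Phi(\ell_j)$. Now take a diagonal sequence over a countable dense set of $\ell$ containing the jumps of $\Phi$. Monotonicity gives convergence at all other points, which proves (D).

So there is a hidden inequality. We finally ask whether there are hidden identities. In [5], $\sigma_e$ is expanded in $z=(\sigma_1-\sigma_2)/(\sigma_1+\sigma_2)$, and duality leaves $n$ constants undetermined at order $z^{2n+1}$. That expansion has polynomial coefficients in $\epsilon$, as holds for *cell materials* [19]. In these, the plane is divided into bounded cells, not necessarily connected, and each cell independently receives phase 1 with probability $x$. Put $a=\ln K$ and $b=2\epsilon a$.

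**(E)** *Let $\lambda$ be a signed measure on $\alpha,\beta>0$ with $\int\sinh[\pi(\beta+\alpha/2)]\,d|\lambda|\le\pi/8$. Then*
$$\ln\frac{\sigma_e}{\sqrt{\sigma_1\sigma_2}}=b+(1-4\epsilon^2)\int\sin(\beta b)\,(1-\cos\alpha a)\,d\lambda \tag{16}$$
*is the limit, for all $\epsilon$ and $z$ at once, of a single sequence of isotropic cell materials.*

The case $\lambda=0$ is the first formula in (2).

We use Milton's realization theorem [7] in the following form. Let $\psi(w)$ be odd and analytic for $|\operatorname{Im}w|<\pi/2$, with $|\operatorname{Im}\psi|\le|\operatorname{Im}w|$. Then there is a sequence of square-symmetric periodic patterns which, for all real $P,P'$, mix the conductivities $e^P$ and $e^{P'}$ into
$$\ln\sigma_e\to\tfrac12(P+P')+\psi\big(\tfrac12(P-P')\big). \tag{17}$$
The functions $\psi=0$ and $\psi=\pm\pi\sin(\omega w)/[2\sinh(\pi\omega/2)]$ are admissible, the latter by convexity of $\sinh$.

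Let cell $i$ have $\ln\sigma=a\xi_i$ with $\xi_i=\pm1$, so that $\langle a\xi_i\rangle=b$. Call a function of $a$ and finitely many $\xi_i$ *constructible* if it is a limit of $\ln\sigma_e$ for square-symmetric periodic patterns whose parts are labelled by these cells. Constructible functions are closed under (17). Repeated use of $\psi=0$, which is Dykhne's checkerboard, gives all their convex combinations.

The expectation of any constructible $P$ is a limit of $\ln\sigma_e$ for cell materials. To see this, average $N$ copies of $P$ built on disjoint sets of cells. Fill a square block with many periods of the resulting pattern, and tile the plane with independent blocks. The Dirichlet and Neumann variational estimates on the blocks place $\sigma_e$ between the harmonic and arithmetic means of the block conductivities, with an error that vanishes as the pattern is refined. As $N\to\infty$, both means tend to $e^{\langle P\rangle}$.

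In computing such expectations we may use $b$ itself as an ingredient. It is the limit in probability of the average of $a\xi_i$ over many cells, and (17) is Lipschitz in $P$ and $P'$.

Put $\omega=\alpha+2\beta$, $t_{1,2}=(\beta\pm\alpha)/2$ and $\eta_i=a\xi_i-b$. With $t^\pm=\max(\pm t,0)$, define
$$P=b+\frac2\omega(t_1^+\eta_1+t_2^+\eta_2),\qquad P'=b+\frac2\omega(t_1^-\eta_1+t_2^-\eta_2).$$
Both are convex combinations of $a\xi_1$, $a\xi_2$ and $b$. Mixing them by (17) gives the expectation
$$b\pm\frac{\pi}{2\sinh(\pi\omega/2)}\,\big\langle\sin(t_1\eta_1+t_2\eta_2)\big\rangle .$$
Average this with the same construction for $t_1=t_2=\beta/2$, taken with the same $\omega$ and the opposite sign. The terms with $\xi_1=\xi_2$ cancel. Each of the other two sign patterns has probability $(1-4\epsilon^2)/4$, and the result is
$$b\pm\frac{\pi(1-4\epsilon^2)}{8\sinh(\pi\omega/2)}\,\sin(\beta b)\,(1-\cos\alpha a).$$
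Convex combinations of these functions and of $b$, together with their limits, give (16). This proves (E).

In the integral in (16), the coefficient of $a^{2i}b^{2j+1}$, with $i\ge1$ and $j\ge0$, is a nonzero multiple of the moment $\int\alpha^{2i}\beta^{2j+1}d\lambda$. It first enters the expansion through the term $(1-4\epsilon^2)\epsilon^{2j+1}z^{2i+2j+1}$. At order $z^{2n+1}$ these terms correspond exactly to the $n$ constants of [5].

Any finite set of such moments can be given arbitrary small values, because the monomials are linearly independent. The Taylor coefficients converge along the sequence in (E) by Vitali's theorem, since effective conductivities are analytic and locally uniformly bounded for $|z|<1$ [7]. Hence no nontrivial polynomial identity among these constants holds for all cell materials.

To summarize, the two particular solutions of [5] are replaced by the exact envelope (4) of all self-dual growing systems and by the infinite-dimensional family (16) of realizable isotropic solutions. For isotropic systems, the behaviour near the percolation threshold is described by (12), (14) and (15).

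Three questions remain open. We have not found the exact value of $m_{\max}$ within the factor $e^{4/K}$ in (12). We do not know whether the lower exponent $K$ in (4) can be improved for isotropic systems; the staircase with $q=1/2$ has a scalar limit with exponent $(K+1/K)/2$. Finally, (16) describes deformations of the first formula in (2), and is not a list of all cell materials.
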